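\documentclass[a4paper,10pt]{article}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Be}{\mathalpha}{cyrletters}{"42}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\kb}{\overline k}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Gred}{G^{\mathrm{red}}}
\newcommand{\Gscu}{G^{\mathrm{scu}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\inv}{inv}

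\title{The defect of strong approximation in reductive groups,\\
by finite descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demarche proved that the defect of strong approximation for a connected
reductive group $G$ over a number field is given by an exact sequence
involving the algebraic Brauer group of $G$. We give a short proof of this
theorem. It proceeds by descent along the isogenies $(s,z)\mapsto\rho(s)z^n$
from $\Gsc\times Z$ to $G$, where $Z$ is the radical of $G$. Duality for
finite Galois modules takes the place of duality for complexes of tori and of
abelianized cohomology. The case of tori is not assumed.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a number field, $\A$ its ring of ad\`eles, and
$\Gamma=\Gal(\kb/k)$. For a $k$-variety $X$ we put
$\overline X=X\times_k\kb$. Reductive groups are connected. The dual
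$M^D=\Hom(M,\QZ)$ of a discrete torsion abelian group $M$ is a profinite group.

Let $G$ be a connected linear $k$-group. We write $P^0(k,G)$ for the quotient
of $G(\A)$ by the identity component of $\prod_{v\mid\infty}G(k_v)$. Subsets of
$G(\A)$ are tacitly mapped to $P^0(k,G)$, and their closures are taken there.
For a finite set of places $S_0$ we put $G_{S_0}=\prod_{v\in S_0}G(k_v)$. Let
$\Br(G)=H^2_{\textup{\'et}}(G,\Gm)$, which is a torsion group. We identify
$\Br_a(G)=\Ker(\Br(G)\to\Br(\overline G))/\Br(k)$ with the group of classes that
vanish both on $\overline G$ and at the identity $e\in G(k)$. We set
\[
\Be(G)=\Ker\Big(\Br_a(G)\to\prod_v\Br_a(G_{k_v})\Big),\qquad
\Sha^1(k,G)=\Ker\Big(H^1(k,G)\to\prod_vH^1(k_v,G)\Big).
\]
The Brauer--Manin pairing defines a continuous map
\[
\theta:P^0(k,G)\to\Br_a(G)^D,\qquad
\theta(g)(\alpha)=\sum_v\inv_v\alpha(g_v),
\]
which is zero on $G(k)$ by the reciprocity law. When $G$ is reductive, $\Gsc$
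denotes the simply connected cover of its derived group, and $\rho:\Gsc\to G$
the natural map. We prove the following result of Demarche
\cite[Th\'eor\`eme 3.19]{Dem2}.

\begin{thm}[Theorem \ref{main}]
Let $G$ be a reductive $k$-group, and let $S_0$ be a finite set of places such
that $\Gsc(k)\cdot\Gsc_{S_0}$ is dense in $P^0(k,\Gsc)$. Then the closure of
$G(k)\cdot\rho(\Gsc_{S_0})$ is a normal subgroup of $P^0(k,G)$, and the sequence
of groups
\[
1\to\overline{G(k)\cdot\rho(\Gsc_{S_0})}\to P^0(k,G)
\xrightarrow{\ \theta\ }\Br_a(G)^D\to\Sha^1(k,G)\to0
\]
is exact and functorial in $G$.
\end{thm}

As in \cite{Dem2}, the last map is restriction to $\Be(G)$ followed by Sansuc's
functorial bijection $\Be(G)^D\cong\Sha^1(k,G)$, which also defines the group
law on $\Sha^1(k,G)$. By the theorem of Kneser and Platonov
\cite[Theorem 7.12]{PR}, the hypothesis on $S_0$ holds as soon as $G'_{S_0}$ is
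noncompact for every almost $k$-simple factor $G'$ of $\Gsc$.

The earlier proofs run as follows.
\begin{itemize}
\item Harari \cite{Har} treats tori, using the duality theorems for
$1$-motives of \cite{HS}.
\item Colliot-Th\'el\`ene and Xu \cite[Theorem 4.5]{CTX} determine the kernel of
$\theta$ for semisimple groups, by descent along $\Gsc\to G$. Loughran,
Takloo-Bighash and Tanimoto \cite[Theorem 2.9]{LTT} use the same covering to
obtain a dual form of the whole sequence for these groups.
\item Demarche treats the general case by combining his duality theorems for
complexes of tori \cite{Dem1}, Borovoi's abelianization maps \cite{Bor}, and the
description of $\Br_a(G)$ by Borovoi and van Hamel \cite{BvH}. This method is
also used over function fields in \cite{DH}. A second argument
\cite[\S3.4]{Dem2} determines the kernel of $\theta$ by reduction to Harari's
theorem, on which the extension to homogeneous spaces \cite{BD} also depends.
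\end{itemize}

Of these, the semisimple argument is the most elementary, and we show that it
can be made to work for every reductive group. Let $Z$ be the radical of $G$.
Descent along $\Gsc\times Z\to G$ meets two obstacles: this isogeny accounts for
only part of $\Br_a(G)$, and its twists involve torsors under $Z$, which may
violate the Hasse principle. Both disappear if one uses all the isogenies
$(s,z)\mapsto\rho(s)z^n$. Every class in $\Br_a(G)$ comes from one of them
(Proposition \ref{brauer}). The torsors under $Z$ become trivial on passing from
level $nd$ to level $n$, where $d$ is the degree of a splitting field of $Z$
(Lemma \ref{shift}).

As a result, we compute the kernel and cokernel of $\theta$ without any duality
theorem for tori, and without hypercohomology, abelianization maps,
$z$-extensions or profinite completions. The arithmetic input is listed in
\S\ref{tools}. All of it is also needed in \cite{Dem2}, either directly or
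through \cite{Dem1}.

\begin{rem}
When $Z=1$, the proofs of Propositions \ref{kernel} and \ref{image} reduce to
arguments found in \cite{CTX} and \cite{LTT}, including the treatment of the
real places, which goes back to \cite[Lemme 1.1]{San}. The study of $\Br_a(G)$
through an isogeny is due to Sansuc \cite[Th\'eor\`eme 7.2 and Lemme 8.11]{San}.
Cao and Wang \cite[\S2]{CW} use the isogeny of level $1$ to rewrite the formula
of \cite{BvH}. Letting $n$ vary in the Poitou--Tate sequence for $n$-torsion is
classical for abelian varieties \cite[I.6]{ADT}, and it underlies \cite{HS} and
\cite{Dem1}. What we add is the observation that this device can be applied
directly to coverings of the noncommutative group $G$.
\end{rem}

Section \ref{algebra} is purely algebraic: it introduces the isogenies and
describes $\Br_a(G)$ in terms of them. In Section \ref{arithmetic} we find the
kernel and the image of $\theta$, deduce the theorem, and extend it to connected
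linear groups.

\section{Isogenies and the algebraic Brauer group}\label{algebra}

From now on $G$ is reductive, except in Corollary \ref{linear}.

\subsection{A tower of isogenies}

The radical $Z$ of $G$ is a central torus. Let $d$ be the degree of a finite
Galois extension of $k$ that splits $Z$. Put $H=\Gsc\times Z$, and for
$n,m\ge1$ define
\[
\pi_n:H\to G,\quad(s,z)\mapsto\rho(s)z^n,
\qquad\qquad
\varphi_m:H\to H,\quad(s,z)\mapsto(s,z^m).
\]
Each $\pi_n$ is a central isogeny. We regard its kernel $F_n$ as a finite
$\Gamma$-module, with dual $\widehat F_n=\Hom(F_n,\kb^*)$. For every field
$K\supset k$ there is an exact sequence of pointed sets
\begin{equation}\label{kummer}
H(K)\xrightarrow{\ \pi_n\ }G(K)\xrightarrow{\ \delta_n\ }H^1(K,F_n)
\to H^1(K,\Gsc)\times H^1(K,Z),
\end{equation}
and $\delta_n$ is a homomorphism because $F_n$ is central \cite[I.5]{Ser}.

Let $[\pi_n]\in H^1(G,F_n)$ be the class of the torsor $\pi_n$. For
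$a\in H^1(k,\widehat F_n)$, put $\lambda_n(a)=a\cup[\pi_n]\in\Br(G)$. The fibre
of $\pi_n$ over $g\in G(K)$ has class $\delta_n(g)$, so
\begin{equation}\label{eval}
\lambda_n(a)(g)=a_K\cup\delta_n(g)\in\Br(K).
\end{equation}
In particular $\lambda_n(a)$ vanishes at $e$. It vanishes over $\kb$ because $a$
does. Thus $\lambda_n(a)\in\Br_a(G)$.

Since $\pi_{nm}=\pi_n\circ\varphi_m$, the map $\varphi_m$ sends $F_{nm}$ to $F_n$
and $[\pi_{nm}]$ to $[\pi_n]$. Hence
\begin{equation}\label{levels}
\varphi_{m*}\circ\delta_{nm}=\delta_n,\qquad
\lambda_{nm}\circ\varphi_m^*=\lambda_n.
\end{equation}

\begin{lem}\label{shift}
Let $K\supset k$ be a field. If $x\in H^1(K,F_{nd})$ has trivial image in
$H^1(K,\Gsc)$, then $\varphi_{d*}(x)\in\delta_n(G(K))$.
\end{lem}

\begin{proof}
Let $(1,\zeta)$ be the image of $x$ in $H^1(K,\Gsc)\times H^1(K,Z)$. The image
of $\varphi_{d*}(x)$ is then $(1,d\zeta)$. The torus $Z_K$ splits over an
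extension of degree dividing $d$, so $d\zeta=0$ by Hilbert's Theorem 90 and
restriction--corestriction. Now apply \eqref{kummer}.
\end{proof}

\subsection{The algebraic Brauer group}

For $G=\Gm$, the next statement is the familiar fact that $\Br_a(G)$ consists of
the cyclic algebras formed from a character of $\Gamma$ and the coordinate
function.

\begin{prop}\label{brauer}
Every $\alpha\in\Br_a(G)$ equals $\lambda_n(a)$ for some $n\ge1$ and some
$a\in H^1(k,\widehat F_n)$.
\end{prop}

\begin{proof}
The map $\overline H\to G$ induced by $\pi_n$ is a profinite Galois \'etale
covering with group $\Pi_n=F_n\rtimes\Gamma$, where $F_n$ acts by translations
and $\Gamma$ acts through $\kb$. This covering trivializes the torsor $\pi_n$,
and $[\pi_n]$ is represented by the cocycle $t:\Pi_n\to F_n$, $t(f\sigma)=f$.

Let $U=\kb[H]^*$, and let $\widehat Z$ be the character lattice of $Z$, which is
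also that of $H$. By Rosenlicht's lemma \cite[Lemme 6.5]{San}, every element of
$U$ is a constant times a character. A translation multiplies a character by a
constant. So we have an exact sequence of $\Pi_n$-modules
\begin{equation}\label{units}
1\to\kb^*\to U\to\widehat Z\to0,
\end{equation}
with $F_n$ acting trivially on $\kb^*$ and on $\widehat Z$.

Next, $\Pic(\overline H)=0$, because $\Pic(\overline{\Gsc})=0$
\cite[Lemme 6.9]{San} and $\overline H$ is open in the product of
$\overline{\Gsc}$ with an affine space. The Hochschild--Serre spectral sequences
\cite[III.2.20--21]{EC} of $\overline H\to G$ and $\overline H\to\overline G$
therefore give compatible identifications
\begin{equation}\label{hs}
H^2(\Pi_n,U)=\Ker\big(\Br(G)\to\Br(\overline H)\big),\qquad
H^2(F_n,U)=\Ker\big(\Br(\overline G)\to\Br(\overline H)\big).
\end{equation}

\smallskip\noindent
\emph{Step 1: for some $n$, the class $\alpha$ comes from a class
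$\beta\in H^2(\Pi_n,\kb^*)$.}
Since $\alpha$ vanishes on $\overline G$, it lies in $H^2(\Pi_n,U)$ for every
$n$. Let $c_n$ be its image in $H^2(\Pi_n,\widehat Z)$. The map $\varphi_n$ is a
morphism from the covering of level $n$ to the covering of level $1$, and it
acts on $\widehat Z$ as multiplication by $n$. Hence $c_n$ is the inflation of
$nc_1$. The group $H^2(\Pi_1,\widehat Z)$ is torsion because $\Pi_1$ is
profinite, so we may fix $n$ with $c_n=0$. Then \eqref{units} provides $\beta$.

\smallskip\noindent
\emph{Step 2: $\beta$ vanishes on $\Gamma$ and on $F_n$.}
The subgroup $\Gamma$ fixes the identity point of $\overline H$, so
$\beta|_\Gamma=\alpha(e)=0$ in $\Br(k)$. Since
$H^1(F_n,\widehat Z)=\Hom(F_n,\widehat Z)=0$, both maps
\[
H^2(F_n,\kb^*)\to H^2(F_n,U)\to\Br(\overline G)
\]
are injective, by \eqref{units} and \eqref{hs}. Their composite sends
$\beta|_{F_n}$ to $\alpha|_{\overline G}=0$.

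\smallskip\noindent
\emph{Step 3: $\beta=a\cup t$ for some $a\in H^1(k,\widehat F_n)$.}
This is a standard computation for semidirect products (compare \cite{Tah}).
Let $1\to\kb^*\to E\to\Pi_n\to1$ be an extension with class $\beta$. By Step 2
it has continuous homomorphic sections $i:F_n\to E$ and $j:\Gamma\to E$. For
$\sigma\in\Gamma$ and $f\in F_n$, define $a_\sigma(f)\in\kb^*$ by
\[
j(\sigma)\,i({}^{\sigma^{-1}}\!f)\,j(\sigma)^{-1}=a_\sigma(f)\,i(f).
\]
The left side is multiplicative in $f$, and $i(F_n)$ centralizes $\kb^*$, so
$a_\sigma\in\widehat F_n$. Conjugating twice gives
$a_{\sigma\sigma'}=a_\sigma\cdot{}^\sigma a_{\sigma'}$, so $a$ is a continuous
$1$-cocycle. The section $u(f\sigma)=i(f)j(\sigma)$ of $E\to\Pi_n$ satisfies
\[
u(f\sigma)\,u(f'\sigma')=a_\sigma({}^\sigma\!f')\;u(f\sigma\cdot f'\sigma').
\]
Thus $\beta$ is represented by
$(f\sigma,f'\sigma')\mapsto a_\sigma({}^\sigma\!f')$, which is the cocycle
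$a\cup t$. The maps from the cohomology of $\Pi_n$ to the \'etale cohomology of
$G$ respect cup products, so $\alpha=a\cup[\pi_n]$.
\end{proof}

\section{Strong approximation in reductive groups}\label{arithmetic}

\subsection{Classical results}\label{tools}

Besides Chebotarev's theorem, we use the following four results.
\begin{itemize}
\item[(A)] (Tate, Poitou; \cite[I.2.3 and I.4.10]{ADT}.) Let $F$ be a finite
$\Gamma$-module. For every finite place $v$, the cup product
$H^1(k_v,\widehat F)\times H^1(k_v,F)\to\Br(k_v)=\QZ$ is a perfect pairing. If a
family $(x_v)\in\prod_vH^1(k_v,F)$ is unramified at almost all $v$, and
$\sum_v\inv_v(a_v\cup x_v)=0$ for all $a\in H^1(k,\widehat F)$, then $(x_v)$
comes from $H^1(k,F)$.
\item[(B)] (Kneser, Harder, Chernousov; \cite[Theorems 6.4 and 6.6]{PR}.) We
have $H^1(k_v,\Gsc)=1$ for every finite place $v$, and $\Sha^1(k,\Gsc)=1$.
\item[(C)] (Borel's finiteness of the class number; \cite[Theorem 5.1]{PR}.)
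There is a compact subset $C$ of $P^0(k,G)$ such that $P^0(k,G)=G(k)\cdot C$.
\item[(D)] (Sansuc; \cite[Th\'eor\`eme 8.5]{San}.) For connected linear
$k$-groups $G$, there is a functorial bijection $\Be(G)^D\cong\Sha^1(k,G)$. The
exclusion of factors of type $E_8$ in \cite{San} is lifted by Chernousov's part
of (B).
\end{itemize}
Statement (D) plays no part in proving exactness. We show directly that the
cokernel of $\theta$ is $\Be(G)^D$, and use (D) only to write this group as
$\Sha^1(k,G)$.

\subsection{The kernel and the image of the Brauer--Manin map}

Let $N$ be the closure of $G(k)\cdot\rho(\Gsc(\A))$ in $P^0(k,G)$.

\begin{lem}\label{quotient}
The set $N$ is a normal subgroup, and $Q=P^0(k,G)/N$ is a profinite abelian
group. The map $\theta$ is a homomorphism and factors through $Q$.
\end{lem}

\begin{proof}
The commutator morphism $H\times H\to\Gsc$ is invariant under the central
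subgroup $F_1\times F_1$. It therefore descends to a $k$-morphism
$G\times G\to\Gsc$, whose composite with $\rho$ is the commutator morphism of
$G$. So $\rho(\Gsc(\A))$ contains all commutators of $G(\A)$. It follows that
$N$ is a closed normal subgroup and that $Q$ is abelian. Like $P^0(k,G)$, the
group $Q$ has a basis of neighbourhoods of the identity consisting of open
subgroups. It is compact by (C), hence profinite.

By Proposition \ref{brauer} and \eqref{eval}, evaluation of a class
$\alpha\in\Br_a(G)$ on $G(k_v)$ is a homomorphism that factors through some
$\delta_n$. It thus kills $\rho(s)=\pi_n(s,1)$ for all $s\in\Gsc(k_v)$. Hence
$\theta$ is a homomorphism that kills $\rho(\Gsc(\A))$. It is continuous and
kills $G(k)$, so it kills $N$.
\end{proof}

\begin{prop}\label{kernel}
The kernel of $\theta$ is $N$.
\end{prop}

\begin{proof}
Let $g=(g_v)\in G(\A)$ satisfy $\theta(g)=0$, and let $n\ge1$. The isogenies
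$\pi_{nd}$ and $\pi_n$ extend to finite \'etale isogenies over some ring of
$S$-integers of $k$. So for almost all $v$ the class $\delta_{nd}(g_v)$ is
unramified, and every $k_v$-point of $\pi_n^{-1}(g_v)$ is integral.

For every $a\in H^1(k,\widehat F_{nd})$, formula \eqref{eval} gives
\[
\sum_v\inv_v\big(a_v\cup\delta_{nd}(g_v)\big)
=\theta(g)\big(\lambda_{nd}(a)\big)=0.
\]
By (A), there is $x\in H^1(k,F_{nd})$ with $x_v=\delta_{nd}(g_v)$ for all $v$.
The image of $x$ in $H^1(k,\Gsc)$ is trivial at every place by \eqref{kummer},
hence trivial by (B). Lemma \ref{shift} now gives $\gamma\in G(k)$ with
$\delta_n(\gamma)=\varphi_{d*}(x)$.

By \eqref{levels}, $\delta_n(\gamma^{-1}g_v)=0$ for all $v$, so
$\gamma^{-1}g_v=\pi_n(s_v,z_v)$ with $(s_v,z_v)\in H(k_v)$. These points are
integral for almost all $v$, by the first paragraph applied to the ad\`ele
$\gamma^{-1}g$. Thus
\[
g=\gamma\,\rho(s)\,z^n\qquad\text{with }s\in\Gsc(\A),\ z\in Z(\A).
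\]
The class of $g$ in $Q$ is therefore an $n$-th power for every $n$. It is then
trivial in every finite quotient of the profinite group $Q$, so it is trivial.
\end{proof}

\begin{prop}\label{image}
The image of $\theta$ is the kernel of the restriction map
$\Br_a(G)^D\to\Be(G)^D$.
\end{prop}

\begin{proof}
The image of $\theta$ is a closed subgroup, since $Q$ is compact. By Pontryagin
duality it suffices to show that its annihilator in $\Br_a(G)$ is $\Be(G)$. This
annihilator clearly contains $\Be(G)$.

Conversely, let $\alpha$ belong to the annihilator. Pairing $\alpha$ with
ad\`eles that have a single nontrivial component shows that it vanishes at every
point of every $G(k_v)$. Write $\alpha=\lambda_n(a)$ by Proposition
\ref{brauer}, and put $b=\varphi_d^*(a)\in H^1(k,\widehat F_{nd})$. Then
$\alpha=b\cup[\pi_{nd}]$ by \eqref{levels}, so it is enough to prove that $b_v=0$
for all $v$.

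Let $v$ be finite and $x\in H^1(k_v,F_{nd})$. By (B) and Lemma \ref{shift}, we
have $\varphi_{d*}(x)=\delta_n(g_v)$ for some $g_v\in G(k_v)$. Hence
\[
b_v\cup x=a_v\cup\varphi_{d*}(x)=a_v\cup\delta_n(g_v)=\alpha(g_v)=0,
\]
and $b_v=0$ by the local duality in (A).

For the archimedean places, choose a finite Galois extension $L/k$ that splits
$\widehat F_{nd}$ and such that $b$ is inflated from a class
$b'\in H^1(\Gal(L/k),\widehat F_{nd})$. Inflation is injective in degree $1$, so
$b_v=0$ if and only if $b'$ vanishes on the decomposition groups above $v$. A
decomposition group at an archimedean place is cyclic. By Chebotarev's theorem
it is also a decomposition group at a finite place, so $b'$ vanishes on it.
\end{proof}

\subsection{The exact sequence}

\begin{theo}\label{main}
For every reductive $k$-group $G$, the sequence of groups
\[
1\to N\to P^0(k,G)\xrightarrow{\ \theta\ }\Br_a(G)^D\to\Sha^1(k,G)\to0
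\]
is exact and functorial in $G$. If $S_0$ is a finite set of places such that
$\Gsc(k)\cdot\Gsc_{S_0}$ is dense in $P^0(k,\Gsc)$, then the normal subgroup $N$
is the closure of $G(k)\cdot\rho(\Gsc_{S_0})$.
\end{theo}

\begin{proof}
The restriction map $\Br_a(G)^D\to\Be(G)^D$ is surjective because $\QZ$ is
divisible. With Lemma \ref{quotient} and Propositions \ref{kernel} and
\ref{image}, this gives the exact sequence with last term $\Be(G)^D$, which is
$\Sha^1(k,G)$ by (D). A homomorphism of reductive groups lifts to the simply
connected covers of their derived groups, so $N$ is functorial in $G$. So are
$\theta$, the inclusion $\Be(G)\subset\Br_a(G)$, and the bijection (D).

Let $N_0\subset N$ be the closure of $G(k)\cdot\rho(\Gsc_{S_0})$. It contains
$\rho(\Gsc(k)\cdot\Gsc_{S_0})$. By the density hypothesis and the continuity of
$\rho:P^0(k,\Gsc)\to P^0(k,G)$, it contains $\rho(\Gsc(\A))$. Since $N_0$ is
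closed and stable under left multiplication by $G(k)$, it equals $N$.
\end{proof}

The extension to connected linear groups \cite[Corollaire 3.20]{Dem2} follows by
the usual Levi decomposition.

\begin{cor}\label{linear}
Let $G$ be a connected linear $k$-group with unipotent radical $R$. Put
$\Gred=G/R$, $\Gsc=(\Gred)^{\mathrm{sc}}$ and $\Gscu=G\times_{\Gred}\Gsc$, and
let $\rho:\Gscu\to G$ be the projection. If $S_0$ is as in Theorem \ref{main},
there is a functorial exact sequence of groups
\[
1\to\overline{G(k)\cdot\rho(\Gscu_{S_0})}\to P^0(k,G)\to\Br_a(G)^D
\to\Sha^1(k,G)\to0.
\]
\end{cor}

\begin{proof}
Write $G=R\rtimes\Gred$, so that $P^0(k,G)=P^0(k,R)\times P^0(k,\Gred)$ as a
topological space. The variety $R$ is an affine space, so $R(k)$ is dense in
$P^0(k,R)$. The closure in the statement is therefore the inverse image of the
subgroup $N$ attached to $\Gred$. By homotopy invariance of the Brauer group of
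smooth varieties in characteristic zero, $\Br_a(\Gred)\to\Br_a(G)$ is an
isomorphism over $k$ and over each $k_v$. In particular it identifies
$\Be(\Gred)$ with $\Be(G)$. The result follows from Theorem \ref{main} for
$\Gred$ and from (D) for $G$.
\end{proof}

\end{document}
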